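# The Failure of Bisimulation Collapse for Process Interpretations of Regular Expressions Can Be Measured Exactly, in Polynomial Time

Claude

*Autonomous unpublished manuscript*

*Abstract*—Grabmayer showed that the image of Milner's process interpretation of regular expressions is not closed under bisimulation collapse. In his counterexample, a collapse with nine vertices and ten actions needs one additional vertex to become an interpretation. We determine exactly when this happens and how many additional vertices are needed.

The answer is given in terms of certain vertex sets, called blocks. A collapsed process graph is bisimilar to an interpretation if and only if its normed part passes a recursive test and each of its other strongly connected components with more than one vertex is *covered* by two blocks. It is itself an interpretation if and only if these covers can be chosen to be *partitions*. The least number of additional vertices is the least total overlap of the covers.

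It follows that the smallest counterexample has five vertices, and that for $n\ge5$ an expressible collapse with $n$ vertices needs an interpretation with exactly $2n-4$ vertices in the worst case. Over a single action these numbers are six and $2n-5$. For expressions without $0$, closure holds. Finally, optimal covers can be computed in polynomial time. Hence Milner's expressibility problem for unrestricted regular expressions is decidable in polynomial time, and it is P-complete.

## 1. Introduction

In the process semantics of Milner [1], a regular expression, there called a star expression, denotes a finite process graph up to bisimilarity. Not every finite process graph is denoted in this way, and Milner asked for a characterization of the *expressible* ones. This is the expressibility problem **(E)**.

Every bisimilarity class has a canonical smallest member, its bisimulation collapse. It would be convenient if the collapse of the interpretation $\mathcal C(e)$ of an expression $e$ were always isomorphic to some $\mathcal C(e')$. Grabmayer [2, Thm. 5.8] proved that it need not be, even for a version of $\mathcal C(\cdot)$ that is designed to remove trivial obstacles.

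**The aim of this paper.** We replace that non-closure theorem by an exact description. For a collapsed process graph $G$, let $\mu(G)$ be the least number of vertices of an interpretation $\mathcal C(e)$ bisimilar to $G$, with $\mu(G)=\infty$ if there is none. The theorem of [2] says that $|G|<\mu(G)<\infty$ is possible, and **(E)** asks when $\mu(G)<\infty$. We give a formula for $\mu$, find its extremal values, and compute it in polynomial time.

**Earlier work on expressibility.** Baeten, Corradini, and Grabmayer [3] showed that **(E)** is decidable, with a super-exponential bound. For 1-free expressions, Grabmayer and Fokkink [4] characterized expressibility by a loop elimination property, LLEE, which is preserved under collapse. Schmid, Rot, and Silva [5] extended this preservation to all homomorphic images. The image of the expressions without $1$ under a star is closed under collapse [2, Prop. 2.12].

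**Crystallization.** The work closest to ours is Grabmayer's completeness proof for Milner's proof system [6]. It minimizes LLEE graphs with empty steps until they are collapsed except for two-part components, called twin-crystals, in which a vertex has at most one bisimilar counterpart. Every expressible graph therefore has a witness of at most twice the size of a collapse [6, Cor. 10.1 and the discussion after it]. A polynomial recognition algorithm is mentioned there as a hope; see also the survey [7]. We recall an announcement by Grabmayer of fixed-parameter tractability in the out-degree, but we know of no polynomial algorithm for the general problem.

The two-part shape and the factor two are thus due to [6]. What we add is a criterion on the collapse itself, the exact cost with matching lower bounds, and a way to find the two parts. Our proofs do not use crystallization.

**Our contribution: covers versus partitions.** We define *nested* graphs by three rules. A *block* is a vertex set that is left in a uniform way and is nested inside. The *overlap* $\operatorname{ov}(S)$ of a strongly connected graph $S$ without termination is the least size of the intersection of two blocks that cover it. We prove the following.

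**(Cov)** Let $G$ be collapsed. If the part of $G$ that can reach termination is nested or empty, then $\mu(G)=|G|+\sum_S\operatorname{ov}(S)$, where $S$ ranges over the remaining strongly connected components. Otherwise $\mu(G)=\infty$. (See Thm. 5.4.)

**(Cl)** The image of the expressions without $0$ is closed under collapse. (See Cor. 5.5.)

**(Ext)** The largest finite value of $\mu$ on collapsed graphs with $n$ vertices is $\max\{n,2n-4\}$ over two or more actions, and $\max\{n,2n-5\}$ over one action. (See Thm. 6.4.)

**(P)** The value $\mu(G)$ is computable in polynomial time, and **(E)** is P-complete. (See Thm. 7.5.)

**Origin of the methods.** Gates, their uniformity, and the deletion of transitions common to all gates come from the characterization of one-unambiguous languages by Brüggemann-Klein and Wood [8]. Related conditions describe Glushkov automata [9]. Section 3 carries the method of [8] over to nondeterministic graphs, using an inductive definition similar to that of well-nested automata [10]. The left-nested products in Section 4 follow the initialized extraction in the appendix of [2]. A partition into two uniform sets is a labeled version of a split of a digraph, and the implications in Lem. 7.4 are of the kind used to find splits [11].

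**Overview.** Section 2 fixes notation, and Section 3 develops nested graphs. Section 4 uses them to describe the image of $\mathcal C(\cdot)$. We prove **(Cov)** and **(Cl)** in Section 5, **(Ext)** in Section 6, and **(P)** in Section 7.

## 2. Process graphs and star expressions

We fix a nonempty set $A$ of actions.

**Definition 2.1.** A *graph* $G$ consists of a finite nonempty set $V(G)$ of vertices and, for each vertex $v$, a finite set of *moves*
$$M_G(v)\subseteq (A\times V(G))\cup\{\checkmark\}.$$
A *proper* move $(a,w)\in M_G(v)$ represents a transition $v\xrightarrow{a}w$. The vertex $v$ is *terminating* if $\checkmark\in M_G(v)$. We put $|G|=|V(G)|$. A *chart* is a graph with a start vertex from which all vertices are reachable.

A vertex is *normed* if it can reach a terminating vertex in zero or more steps. A nonempty vertex set is *closed* if no transition leaves it. A *component* is a strongly connected component, possibly a single vertex. It is *cyclic* if it contains a transition.

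We write $G|_W$ for the subgraph induced by $W$, with termination retained, and $N(G)$ for the subgraph induced by the normed vertices, if there are any. The graph $G^\circ$ is $G$ with all moves $\checkmark$ erased.

**Definition 2.2.** A map $\phi$ on vertices acts on moves by $\phi(a,w)=(a,\phi(w))$ and $\phi(\checkmark)=\checkmark$. It is a *homomorphism* $H\to G$ if $M_G(\phi(v))=\phi(M_H(v))$ for all $v\in V(H)$.

A *bisimulation* is a relation in which related vertices agree on termination and match each other's transitions by equally labeled transitions with related targets. Charts are *bisimilar* if their start vertices are. A chart is *collapsed* if no two distinct vertices are bisimilar.

We use the following standard facts. Homomorphisms are the functional bisimulations. Paths lift along them, and they preserve and reflect normedness. Every chart $H$ is bisimilar to a collapsed chart $G$, its *collapse*, which is unique up to isomorphism, and there is a surjective homomorphism $H\to G$ that preserves the start vertex. The collapse is computable in polynomial time [12].

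**Definition 2.3** ([2, Def. 2.4]). *Star expressions* are given by
$$e::=0\mid1\mid a\mid e+e\mid e\cdot e\mid e^*\qquad(a\in A).$$
The expressions $1$, $a$, and $e^*$ are *normed*, and $0$ is not. A sum is normed if one of its summands is, and a product is normed if both factors are. Let $g\triangleright f$ be $g\cdot f$ if $g$ is normed, and $g$ otherwise. The moves of expressions are
$$
\begin{aligned}
&M(0)=\varnothing,\qquad M(1)=\{\checkmark\},\qquad M(a)=\{(a,1)\},\qquad M(e+f)=M(e)\cup M(f),\\
&M(e\cdot f)=\{(a,e'\triangleright f):(a,e')\in M(e)\}\cup
\begin{cases}M(f)&\text{if }\checkmark\in M(e),\\ \varnothing&\text{otherwise,}\end{cases}\\
&M(e^*)=\{\checkmark\}\cup\{(a,e'\triangleright e^*):(a,e')\in M(e)\}.
\end{aligned}
$$
The *chart interpretation* $\mathcal C(e)$ has start vertex $e$ and consists of the expressions reachable from $e$. A chart *lies in the image* if it is isomorphic to some $\mathcal C(e)$, and it is *expressible* if it is bisimilar to some $\mathcal C(e)$.

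The chart $\mathcal C(e)$ is finite [2, Lem. 2.5]. A routine structural induction shows that an expression is normed exactly if it is normed as a vertex. (This is the meaning specified in [2, Rem. 2.6]. It requires every $e^*$ to count as normed, although the grammar in [2, Def. 2.1] lists only stars of normed expressions.)

For sets of moves we use the substitution
$$M[K/\checkmark]=\begin{cases}(M\setminus\{\checkmark\})\cup K&\text{if }\checkmark\in M,\\ M&\text{otherwise.}\end{cases}$$

**Definition 2.4.** Let $P\subseteq V(G)$ be nonempty. The *exits* of $v\in P$ from $P$ are the moves in $M_G(v)\setminus(A\times P)$. In particular, $\checkmark$ counts as an exit. A *gate* of $P$ is a vertex of $P$ that has an exit. The graph $G\langle P\rangle$ has vertex set $P$, the transitions of $G$ inside $P$, and the gates of $P$ as its terminating vertices.

The set $P$ is *uniform* if it has a gate and all of its gates have the same set of exits, denoted by $K(P)$. In that case
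$$M_G(v)=M_{G\langle P\rangle}(v)[K(P)/\checkmark]\qquad(v\in P).\tag{2.1}$$

**Lemma 2.5.** *Let $\phi:H\to G$ be a surjective homomorphism and $S$ a component of $G$. Then $H$ has a component $T$ with $\phi(T)=S$ such that a move $m$ of a vertex of $T$ is an exit from $T$ if and only if $\phi(m)$ is an exit from $S$.*

*Proof.* The set $\phi^{-1}(S)$ is a nonempty union of components. Among them choose a component $T$ from which none of the others is reachable. A successor of a vertex of $T$ then lies in $T$ exactly if its image lies in $S$, which is the statement about exits. Consequently, paths in $S$ that start in $\phi(T)$ lift to paths in $T$. Since $S$ is strongly connected, $\phi(T)=S$. □

## 3. Nested graphs

For a set $Y$ of proper moves, let $F+Y$ and $F-Y$ be the results of adding $Y$ to, and of deleting $Y$ from, the moves of every *terminating* vertex of the graph $F$.

**Definition 3.1.** The *nested* graphs are generated by three rules.

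- **(N1)** A single vertex whose only move is $\checkmark$ is nested.
- **(N2)** Let $F_1,F_2$ be disjoint nested graphs, and let $K\subseteq(A\times V(F_2))\cup\{\checkmark\}$ be finite and nonempty. Then $F_1;_KF_2$ is nested. This is the graph on $V(F_1)\cup V(F_2)$ in which $v\in V(F_1)$ has the moves $M_{F_1}(v)[K/\checkmark]$, and the vertices of $F_2$ keep their moves.
- **(N3)** If $F$ is nested and $Y\subseteq A\times V(F)$ is finite, then $F+Y$ is nested.

A *block* of a graph $G$ is a uniform set $P$ for which $G\langle P\rangle$ is nested.

By induction, all vertices of a nested graph are normed. Hence every closed set in a nested graph contains a terminating vertex.

**Lemma 3.2.** *Let $F$ be nested.*

*(i) $F-X$ is nested for every set $X$ of proper moves.*

*(ii) $F|_W$ is nested for every closed set $W$.*

*Proof.* Both parts are proved by induction on the construction of $F$, and both are trivial for (N1).

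For (i), we have $(F_0+Y)-X=(F_0-X)+(Y\setminus X)$ and
$$(F_1;_KF_2)-X=\begin{cases}(F_1-X);_{K\setminus X}(F_2-X)&\text{if }\checkmark\in K,\\ F_1;_K(F_2-X)&\text{otherwise.}\end{cases}$$

For (ii), first let $F=F_0+Y$. Then $W$ is closed in $F_0$. It contains a terminating vertex, and hence all targets of $Y$. So $F|_W=F_0|_W+Y$.

Now let $F=F_1;_KF_2$ and $W_i=W\cap V(F_i)$. Each nonempty $W_i$ is closed in $F_i$. If $W_1=\varnothing$, then $F|_W=F_2|_{W_2}$. Otherwise $W_1$ contains a terminating vertex of $F_1$, so $W_2$ contains all targets of $K$. If $W_2\ne\varnothing$, then $F|_W=(F_1|_{W_1});_K(F_2|_{W_2})$. If $W_2=\varnothing$, then $K=\{\checkmark\}$ and $F|_W=F_1|_{W_1}$. □

**Lemma 3.3.** *A graph is nested if and only if all of its components are blocks.*

*Proof.* Suppose that all components of $G$ are blocks. We use induction on their number. If there is only one, then $G=G\langle V(G)\rangle$ is nested. Otherwise choose a component $S$ that is not entered from outside. Its complement $W$ is closed, and $G|_W$ is nested by induction. By (2.1), $G=G\langle S\rangle;_{K(S)}(G|_W)$ is nested.

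For the converse we use induction on the construction of $G$. The case (N1) is clear.

The components of $F_1;_KF_2$ are those of $F_1$ and $F_2$. Nothing changes for a component of $F_2$. For a component $S$ of $F_1$, the common exit set becomes $K(S)[K/\checkmark]$, which is nonempty. The gates and inner transitions of $S$ stay the same, so $S$ remains a block.

Let $G=F+Y$ with $Y\neq\varnothing$, and let $W$ be the set of vertices reachable in $F$ from the targets of $Y$. This set is closed in $G$. It is strongly connected in $G$, since each of its vertices reaches a terminating vertex and from there every target of $Y$. So $W$ is a component. Its only exit is $\checkmark$, and $G\langle W\rangle=F|_W+Y$ is nested by Lem. 3.2.

All new transitions lead into $W$, so every other component $S$ of $G$ is a component of $F$. Its exit set becomes $K(S)[(Y\cup\{\checkmark\})/\checkmark]$, while its gates and inner transitions stay the same. So it remains a block. □

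**Lemma 3.4.** *Let $G$ be strongly connected, with at least one transition and at least one terminating vertex. Let $Y_G$ be the set of proper moves common to all terminating vertices. Then $G$ is nested if and only if $Y_G\ne\varnothing$ and $G-Y_G$ is nested.*

*Proof.* Sufficiency follows from $G=(G-Y_G)+Y_G$. For necessity, take a construction of $G$ without steps that add the empty set. Rule (N1) produces no transition, and the result of (N2) is not strongly connected. So $G=F+Y$ with $\varnothing\ne Y\subseteq Y_G$. The graph $G-Y_G$ is nested by Lem. 3.2. □

**Example 3.5.** An acyclic graph in which every vertex has a move is nested, by Lem. 3.3. A cycle of length two whose vertices both terminate is not nested, by Lem. 3.4, whatever its labels are.

**Corollary 3.6.** *One can decide in polynomial time whether a graph is nested and, if it is, find a construction by (N1)–(N3).*

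*Proof.* Check that every component of $G$ is uniform. For every cyclic component $S$, put $H=G\langle S\rangle$, check that $Y_H\neq\varnothing$, and recurse on $H-Y_H$. Lem. 3.3 and Lem. 3.4 give correctness, and their proofs give the construction. The recursion depth is bounded by the number of transitions, and calls at the same depth concern disjoint vertex sets. □

**Proposition 3.7.** *If $F$ is nested and $\phi:F\to G$ is a surjective homomorphism, then $G$ is nested.*

*Proof.* We use induction on the number of transitions of $G$. By Lem. 3.3 it suffices to show that every component $S$ of $G$ is a block.

Choose $T$ as in Lem. 2.5. It is a block of $F$. A vertex $v\in T$ is a gate of $T$ exactly if $\phi(v)$ is a gate of $S$, and then the exits of $\phi(v)$ are $\phi(K(T))$. Hence $S$ is uniform, and $\phi$ restricts to a surjective homomorphism from $F'=F\langle T\rangle$ to $G'=G\langle S\rangle$.

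If $G'$ has no transition, it is of the form (N1). Otherwise $F'$ has a transition too, so $Y=\phi(Y_{F'})$ is nonempty by Lem. 3.4. All terminating vertices of $G'$ have the moves in $Y$. Let $X=\{m\in A\times T:\phi(m)\in Y\}$. Then $\phi$ is a surjective homomorphism
$$F'-X\longrightarrow G'-Y.$$
Its source is nested by Lem. 3.2, and its target has fewer transitions than $G$. By induction $G'-Y$ is nested, and therefore so is $G'=(G'-Y)+Y$. □

## 4. The image of the chart interpretation

**Definition 4.1.** A graph $G$ is *admissible* if it satisfies both of the following conditions.

- **(A1)** $N(G)$ is nested, or $G$ has no normed vertex.
- **(A2)** For every unnormed component $S$ there is a nested graph $F$ with $G|_S=F^\circ$.

By Lem. 3.3, condition (A1) says that every normed component is a block of $N(G)$. So admissibility imposes one condition on each component, and that condition depends only on the part of $G$ reachable from the component. A component that is not cyclic always satisfies its condition.

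**Lemma 4.2.** *Every chart $\mathcal C(e)$ is admissible.*

*Proof.* We use induction on $e$. Let $R$ be the set of expressions reachable from the immediate subexpressions of $e$, and let $T$ be a cyclic component of $\mathcal C(e)$. If $T$ meets $R$, then it is a component of the chart of such a subexpression, and the induction hypothesis applies. So assume $T\cap R=\varnothing$. Every vertex of $T$ is reachable from $e$ in at least one step. This excludes that $e$ is $0$, $1$, an action, or a sum.

*Case $e=e_1\cdot e_2$.* An expression reachable from $e$ in at least one step lies in $R$ or has the form $g\cdot e_2$ with $g$ a vertex of $N_1=N(\mathcal C(e_1))$. Each transition $g\xrightarrow ag'$ of $N_1$ gives a transition $g\cdot e_2\xrightarrow ag'\cdot e_2$, and all other transitions of $g\cdot e_2$ lead into $R$. Therefore $T=\{g\cdot e_2:g\in T_1\}$ for a component $T_1$ of $N_1$, and the inner transitions of $T$ are copies of those of $T_1$. By induction, $T_1$ is a block of $N_1$.

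If $e_2$ is not normed, then $T$ is unnormed and induces a copy of $(N_1\langle T_1\rangle)^\circ$, as (A2) requires.

If $e_2$ is normed, then so is $T$. The exits of $g\cdot e_2$ from $T$ in $N(\mathcal C(e))$ arise from the exits of $g$ from $T_1$ in $N_1$ by two replacements: $(a,g')$ becomes $(a,g'\cdot e_2)$, and $\checkmark$ becomes the nonempty set of moves of $e_2$ in $N(\mathcal C(e_2))$. Thus $T$ is uniform in $N(\mathcal C(e))$, and its gates correspond to those of $T_1$. So it is a block.

*Case $e=f^*$.* Let $D$ be the set of normed expressions reachable from $f$ in at least one step, and let $Y$ be the set of proper moves of $f$ with normed targets. An expression reachable from $e$ in at least one step lies in $R$ or in $D'=\{g\cdot e:g\in D\}$. So $T\subseteq D'$. By Def. 2.3, the set $D'$ is closed in $N(\mathcal C(e))$, and $g\mapsto g\cdot e$ is an isomorphism from
$$N(\mathcal C(f))|_D+Y$$
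onto the subgraph induced by $D'$. This graph is nested by the induction hypothesis and Lem. 3.2. Hence its component $T$ is a block. □

For the converse we assign expressions to vertices. For a list $L=(e_1,\dots,e_r)$ write
$$g\odot L=(\cdots((g\cdot e_1)\cdot e_2)\cdots)\cdot e_r .$$
If all entries of $L$ except possibly the last are normed, then $M(a\odot L)=\{(a,1\odot L)\}$.

Suppose that such lists $L_w$ have been assigned to some vertices $w$, and put $\sigma(w)=1\odot L_w$. For a nonempty set $K$ of moves whose targets have lists, let $\Sigma K$ be the sum of the expressions $a\odot L_w$ for $(a,w)\in K$, together with a summand $1$ if $\checkmark\in K$. Then
$$M(\Sigma K)=\sigma(K).\tag{4.1}$$

**Lemma 4.3.** *Let $F$ be nested. For each vertex $v$, let $t_v$ be an expression with $M(t_v)=\{\checkmark\}\cup D_v$, where $D_v$ consists of proper moves with unnormed targets. Then there are lists $L_v$ of normed expressions, with first entry $t_v$, such that*
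$$M(\sigma(v))=\sigma(M_F(v))\cup D_v\qquad(v\in V(F)).$$
*If no $t_v$ contains $0$, then no list contains $0$.*

*Proof.* We use induction on the construction of $F$. For (N1) take $L_v=(t_v)$.

For the other rules, consider the effect of appending one expression $k$ to all lists of a graph for which the statement holds. By the product rule, each move $(a,\sigma(w))$ becomes $(a,\sigma(w)\cdot k)$, because $\sigma(w)$ is normed. The moves in $D_v$ are unchanged, and $\checkmark$ is replaced by $M(k)$.

For $F_1;_KF_2$, keep the lists of $F_2$ and append $k=\Sigma K$ to those of $F_1$. This expression is normed since $K\ne\varnothing$, and (4.1) gives the claim.

For $F_0+Y$ with $Y\ne\varnothing$, append $k=(\Sigma Y)^*$ to all lists, where $\Sigma Y$ is formed from the lists of $F_0$. The claim follows from $M(k)=\{\checkmark\}\cup\{(a,\sigma(w)\cdot k):(a,w)\in Y\}$. □

**Theorem 4.4.** *A chart lies in the image if and only if it is admissible. An admissible chart in which all vertices are normed is isomorphic to $\mathcal C(e)$ for an expression $e$ without $0$.*

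*Proof.* One direction is Lem. 4.2. Let $G$ be admissible. We assign lists first to the unnormed components, treating each after all other components reachable from it, and finally to $N(G)$.

When a vertex $v$ is treated, let $E_v$ be its set of moves to vertices treated at earlier stages. Put
$$t_v=1+\dots+1+\Sigma E_v,$$
omitting the last summand if $E_v=\varnothing$. Choose the positive numbers of summands $1$ so that all $t_v$ are distinct.

For an unnormed component $S$ with $G|_S=F^\circ$, apply Lem. 4.3 to $F$, and then append $0$ to all of its lists. This erases $\checkmark$ and makes the expressions $\sigma(v)$ unnormed, as later applications of the lemma require. For $N(G)$, apply Lem. 4.3 directly.

The result satisfies $M(\sigma(v))=\sigma(M_G(v))$ for all $v$. The map $\sigma$ is injective, because $t_v$ is the sibling of the leftmost leaf in the syntax tree of $\sigma(v)$. So $\sigma$ is an isomorphism from $G$ onto $\mathcal C(\sigma(v_s))$, where $v_s$ is the start vertex. If all vertices are normed, no $0$ has been used. □

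## 5. Covers by two blocks

By Prop. 3.7, condition (A1) survives collapse. Only (A2) can be lost, and we now determine the cost of restoring it.

**Definition 5.1.** A graph $S$ is *perpetual* if it is strongly connected and has no terminating vertex. A *lift* of $S$ is a nested graph $F$ together with a homomorphism $F^\circ\to S$. The *overlap* of $S$ is $0$ if $|S|=1$, and otherwise
$$\operatorname{ov}(S)=\min\{\,|P\cap Q| : P,Q\text{ are blocks of }S,\ P\cup Q=V(S)\,\},$$
where $\min\varnothing=\infty$.

The homomorphism of a lift is surjective, because its image is closed. A block of a perpetual graph is a proper subset, because it has a gate. If $|S|\ge2$, then every singleton is a block, by (N1) and (N3).

**Example 5.2.** Let $S$ have the vertices $v_1,v_2,v_3$ and the transitions $v_i\xrightarrow{a_j}v_j$ for $i\ne j$. By Ex. 3.5, no two-element set is a block. So $\operatorname{ov}(S)=\infty$.

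**Proposition 5.3.** *A perpetual graph $S$ has a lift if and only if $\operatorname{ov}(S)<\infty$. In that case every smallest lift is strongly connected and has $|S|+\operatorname{ov}(S)$ vertices.*

*Proof.* By Lem. 3.2, the restriction of a lift to a closed set is a lift. So smallest lifts are strongly connected. If $|S|=1$, then (N1) and (N3) give a lift with one vertex. Assume from now on that $|S|\ge2$.

*From a cover to a lift.* Let the blocks $P,Q$ cover $S$. The sets $K(P)$ and $K(Q)$ consist of proper moves, with targets in $Q$ and in $P$ respectively. On disjoint copies of $P$ and $Q$, form
$$F=\bigl(S\langle P\rangle\,;_{K(P)}S\langle Q\rangle\bigr)+K(Q),$$
reading $K(P)$ in the copy of $Q$ and $K(Q)$ in the copy of $P$. By (2.1), the map that sends each copy to its original is a homomorphism $F^\circ\to S$. This lift has $|S|+|P\cap Q|$ vertices.

*From a lift to a cover.* Let $F$, with $\phi:F^\circ\to S$, be a smallest lift. It has at least two vertices, and consecutive applications of (N3) can be merged. Hence
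$$F=(F_1;_KF_2)+Y$$
with $F_1,F_2$ nested and $Y$ possibly empty. Put $Z_1=K[Y/\checkmark]$ and $Z_2=Y$. These are sets of proper moves, and
$$M_{F^\circ}(v)=M_{F_i}(v)[Z_i/\checkmark]\qquad(v\in V(F_i),\ i=1,2).$$

Let $P_i=\phi(V(F_i))$ and $E_i=\phi(Z_i)\setminus(A\times P_i)$. Choose $Y_i\subseteq A\times V(F_i)$ with $\phi(Y_i)=\phi(Z_i)\cap(A\times P_i)$. The graph $F_i'=F_i+Y_i$ is nested, and
$$M_S(\phi(v))=\phi\bigl(M_{F_i'}(v)\bigr)[E_i/\checkmark]\qquad(v\in V(F_i)).\tag{5.1}$$
If $E_i$ were empty, then (5.1) would make $F_i'$ a lift smaller than $F$. So $E_i\ne\varnothing$.

Now (5.1) shows that $\phi(v)$ is a gate of $P_i$ exactly if $v$ terminates in $F_i'$, and that its exit set is then $E_i$. Thus $P_i$ is uniform, and $\phi$ is a surjective homomorphism $F_i'\to S\langle P_i\rangle$. By Prop. 3.7, $P_i$ is a block. The blocks $P_1,P_2$ cover $S$, and
$$|S|+|P_1\cap P_2|=|P_1|+|P_2|\le|F|.\qquad\square$$

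**Theorem 5.4.** *Let $G$ be a collapsed chart. If $G$ violates (A1), then $\mu(G)=\infty$. Otherwise*
$$\mu(G)=|G|+\sum_{S}\operatorname{ov}(G|_S),$$
*where $S$ ranges over the unnormed components of $G$. In particular:*

*(i) $G$ is expressible if and only if it satisfies (A1) and each of these graphs $G|_S$ with at least two vertices is covered by two of its blocks.*

*(ii) $G$ lies in the image if and only if it satisfies (A1) and each of these graphs $G|_S$ with at least two vertices is partitioned into two of its blocks.*

*Proof.* *Lower bound.* Let $H=\mathcal C(e)$ be bisimilar to $G$, and let $\phi:H\to G$ be the surjective homomorphism onto the collapse. The chart $H$ is admissible by Lem. 4.2. If there are normed vertices, then $\phi$ restricts to a surjective homomorphism $N(H)\to N(G)$. So $G$ satisfies (A1) by Prop. 3.7.

For an unnormed component $S$ of $G$, choose $T$ as in Lem. 2.5. Then $T$ is unnormed, and $\phi$ restricts to a homomorphism $H|_T\to G|_S$. By (A2) for $H$, this gives a lift of $G|_S$ with $|T|$ vertices. Prop. 5.3 yields
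$$|\phi^{-1}(S)|\ge|T|\ge|S|+\operatorname{ov}(G|_S).$$
Every normed vertex of $G$ also has a preimage. Summing gives the lower bound on $|H|$.

*Upper bound.* Suppose that (A1) holds and all overlaps are finite. Choose a smallest lift $F_S$ of $G|_S$ for each unnormed component $S$. Let $V(H)$ be the disjoint union of the normed vertices of $G$ and the sets $V(F_S)$. The identity on normed vertices and the maps of the lifts combine to a surjection $\phi:V(H)\to V(G)$. Choose a right inverse $\iota$ of $\phi$.

Give a normed vertex $v$ the moves $\iota(M_G(v))$. Give $v\in V(F_S)$ its moves in $F_S^\circ$, together with the $\iota$-images of the exits of $\phi(v)$ from $S$. Then $\phi:H\to G$ is a homomorphism.

The normed part of $H$ is that of $G$. Since the lifts are strongly connected, the unnormed components of $H$ are the sets $V(F_S)$, and they induce the graphs $F_S^\circ$. So $H$ is admissible. Lifting paths from the start vertex $v_s$ of $G$ shows that every component of $H$ is reachable from $\iota(v_s)$. Thus $H$ is a chart bisimilar to $G$, and it lies in the image by Thm. 4.4. It has the stated size by Prop. 5.3.

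Statement (i) follows at once. For (ii), note that $G$ lies in the image exactly if $\mu(G)=|G|$, because a bijective homomorphism is an isomorphism. □

**Corollary 5.5.** *If all vertices on cycles of $\mathcal C(e)$ are normed, then the collapse of $\mathcal C(e)$ lies in the image. The image of the expressions without $0$ is closed under collapse, up to isomorphism.*

*Proof.* Under the first hypothesis, no unnormed vertex starts an infinite path. This property passes to the collapse, whose unnormed components are therefore singletons. Now apply Thm. 5.4.

If $e$ does not contain $0$, then neither does any vertex of $\mathcal C(e)$, so all vertices are normed. The same then holds for the collapse, and the second statement of Thm. 4.4 applies to it. □

Together with [2, Prop. 2.12], this shows that every counterexample to closure needs both an occurrence of $0$ and an expression under a star that is not 1-free.

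## 6. Extremal counterexamples

**Example 6.1.** For $k\ge1$, consider the directed graph on the vertices $p,q,r,s,x_1,\dots,x_k$ with the following edges.

| vertex | successors |
|---|---|
| $p$ | $q,\ r,\ s$ |
| $q$ | $p,\ r,\ s$ |
| $r$ | $p,\ x_1$ |
| $s$ | $q,\ x_1$ |
| $x_i$ for $i<k$ | $x_{i+1}$ |
| $x_k$ | $p,\ q,\ r,\ s$ |

From it we obtain two charts, both with start vertex $p$ and without terminating vertices.

- In $G_k$, the edges into $p$ have label $b$, and all others have label $a\neq b$.
- In $G_k'$, all edges have label $a$. There is one further vertex $z$ without moves, and one further transition $p\xrightarrow az$.

For illustration, $G_k$ is bisimilar to the interpretation of
$$\bigl((a\cdot f_b)^*\cdot(a+a\cdot f_a)\cdot(a\cdot f_a)^*\cdot(b+a\cdot f_b)\bigr)^*\cdot0,\qquad\text{where } f_c=c+a^k\cdot(1+c).$$
The proofs below do not use this expression.

**Lemma 6.2.** *The charts $G_k$ and $G_k'$ are collapsed.*

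*Proof.* The set $U=\{q,r,x_k\}$ is a union of bisimilarity classes. In $G_k$ it is the set of vertices with a $b$-transition. In $G'_k$, the vertex $z$ is the only one without moves, $p$ is its only predecessor, and $U$ is the set of predecessors of $p$. In particular, $r$ and $s$ are not bisimilar.

In either chart, both $q$ and $x_k$ have moves to $p$, $r$, and $s$, and no two of these three moves have equal labels and bisimilar targets. Since $r$ has only two moves, it is alone in its class. Next, $x_k$ has an $a$-transition to $q$, whereas the only $a$-successor of $q$ in $U$ is $r$. So $q$ and $x_k$ are alone in their classes as well.

Outside $U$, the only predecessor of $r$ is $p$. Outside $U\cup\{p\}$, the only predecessor of $q$ is $s$. Finally, the vertices $x_i$ have pairwise different distances to $x_k$. □

**Lemma 6.3.** *In either chart, the perpetual graph $S$ induced by $\{p,q,r,s,x_1,\dots,x_k\}$ has overlap $k$.*

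*Proof.* The label of a transition is determined by its target, so we may identify moves with their targets. The arguments below are then symmetric under exchanging $p$ with $q$ and $r$ with $s$. Let $X=\{x_1,\dots,x_k\}$.

The set $P=\{p,r\}\cup X$ has the gates $p$ and $x_k$, both with exits to $q$ and $s$. Both gates have a move to $r$. Deleting that move from them in $S\langle P\rangle$ leaves an acyclic graph in which every vertex has a move. So $P$ is a block, by Ex. 3.5 and (N3). By symmetry $\{q,s\}\cup X$ is a block. Hence $\operatorname{ov}(S)\le k$.

For the lower bound we prove two statements about an arbitrary block $B$ of $S$. Let $F=S\langle B\rangle$.

*(a) $B$ does not contain both $p$ and $q$.* Suppose that it does. If $r\notin B$ or $s\notin B$, then $p$ and $q$ both terminate in $F$. Delete the moves to $r$ and $s$ from the terminating vertices of $F$. Then $\{p,q\}$ is closed and induces a two-cycle of terminating vertices. This contradicts Lem. 3.2 and Ex. 3.5.

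So $C=\{p,q,r,s\}\subseteq B$. As a proper subset, $B$ misses some $x_i$, and therefore $C$ is a component of $F$. Its gates in $F$ are $r$ and $s$. Inside $C$, the only move of $r$ leads to $p$, and the only move of $s$ leads to $q$. By Lem. 3.4, $F\langle C\rangle$ is not nested. This contradicts Lem. 3.3.

*(b) If $p\in B$, then $B$ contains at most one of $r,s$, and if it contains one, then $X\subseteq B$.* By (a), $q\notin B$, so $p$ is a gate. Since $p$ has no move into $X$, uniformity implies that no exit of $B$ leads into $X$. If $r$ or $s$ lies in $B$, it follows successively that $x_1,\dots,x_k\in B$.

If both $r$ and $s$ lie in $B$, then $B=V(S)\setminus\{q\}$ and $F$ is strongly connected. Its terminating vertices $p$ and $s$ have no proper move in common, which contradicts Lem. 3.4.

Now let two blocks cover $S$. By (a), one contains $p$ and the other contains $q$. By (b) and its symmetric version, each contains at most one of $r,s$, and hence exactly one. So both contain $X$. □

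**Theorem 6.4.** *For every $n\ge1$, the maximum of $\mu(G)$ over the expressible collapsed charts $G$ with $n$ vertices is*
$$\max\{n,\,2n-4\}\quad\text{if }|A|\ge2,\qquad\qquad\max\{n,\,2n-5\}\quad\text{if }|A|=1.$$
*In particular, the image of $\mathcal C(\cdot)$ fails to be closed under collapse over every nonempty set of actions. The smallest expressible collapse outside the image has five vertices if $|A|\ge2$, and six vertices if $|A|=1$.*

*Proof.* Let $S$ be perpetual with $0<\operatorname{ov}(S)<\infty$, and let $P,Q$ be an optimal cover. The set $P\setminus Q$ is nonempty, because $Q$ is a proper subset. If it were a singleton, it would be a block that forms a partition with $Q$, contrary to $\operatorname{ov}(S)>0$. So $|P\setminus Q|\ge2$, and likewise $|Q\setminus P|\ge2$. Thus
$$\operatorname{ov}(S)\le|S|-4 .$$
By Thm. 5.4, either $\mu(G)=n$, or $\mu(G)\le n+n'-4$, where $n'\le n$ is the number of vertices in unnormed components of positive overlap.

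Suppose that $|A|=1$ and that such a component exists. Choose a closed component $S_0$ reachable from it. No vertex of $S_0$ terminates. If $|S_0|\geq2$, then every vertex of $S_0$ has a successor, so all vertices of $S_0$ are bisimilar. This is impossible in a collapsed chart. So $S_0$ is a singleton, its overlap is $0$, and $n'\le n-1$. This proves both upper bounds.

The value $n$ is attained by a path with $n$ vertices. By Lem. 6.2, Lem. 6.3, and Thm. 5.4,
$$|G_k|=k+4,\quad\mu(G_k)=2k+4,\qquad\qquad|G'_k|=k+5,\quad\mu(G_k')=2k+5 .$$
These charts attain the remaining values. □

## 7. Computing the overlap

A perpetual graph can have exponentially many blocks. We show that each of them lies inside one of polynomially many blocks that can be found by saturation. Until Thm. 7.5, let $S$ be perpetual with $|S|\ge2$.

**Definition 7.1.** Let $\tau$ be a transition $u\xrightarrow aw$ with $u\ne w$, and put $m=(a,w)$. A *$\tau$-block* is a block of $S$ that contains $u$ but not $w$.

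For a set $Z$ of proper moves with $m\in Z$, let $S/Z$ be the graph on $V(S)$ with
$$M_{S/Z}(v)=\begin{cases}(M_S(v)\setminus Z)\cup\{\checkmark\}&\text{if }Z\subseteq M_S(v),\\ M_S(v)&\text{otherwise.}\end{cases}$$
Let $R_w(Z)$ be the set of vertices $v$ such that the part of $S/Z$ reachable from $v$ is nested and does not contain $w$.

The set $R_w(Z)$ is computable in polynomial time by Cor. 3.6. If it is nonempty, then by Lem. 3.2(ii) and Lem. 3.3 it is the largest closed set of $S/Z$ that avoids $w$ and induces a nested graph.

For a $\tau$-block $P$ we have $m\in K(P)$. So the gates of $P$ are exactly its vertices that have the move $m$.

**Lemma 7.2.** *Let $P$ be a $\tau$-block and $Z=K(P)$. Then $P$ is closed in $S/Z$ and induces $S\langle P\rangle$ there. Moreover, $R_w(Z)$ is a $\tau$-block that contains $P$.*

*Proof.* In $S/Z$, the gates of $P$ lose precisely their exits and become terminating. The other vertices of $P$ lack $m$ and are unchanged. This gives the first statement, and hence $P\subseteq R$ for $R=R_w(Z)$.

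Since $R$ is closed in $S/Z$ and avoids $w$, its gates in $S$ are exactly its vertices that terminate in $S/Z$. All of them have the exit set $Z\setminus(A\times R)$, which contains $m$. Finally,
$$S\langle R\rangle=(S/Z)|_R+\bigl(Z\cap(A\times R)\bigr)$$
is nested. □

Start with the $\tau$-block $\{u\}$ and iterate $P\mapsto R_w(K(P))$. After at most $|S|$ rounds we reach a $\tau$-block $B_\tau$ with
$$B_\tau=R_w(K(B_\tau)).\tag{7.1}$$

**Lemma 7.3.** *Every block $P$ of $S$ is, for some transition $\tau$, a $\tau$-block contained in $B_\tau$.*

*Proof.* Fix $m=(a,w)\in K(P)$. For each vertex $u\neq w$ with $m\in M_S(u)$, write $B_u$ for the block $B_\tau$ of the transition $u\xrightarrow aw$, and put $K_u=K(B_u)$.

Let $F$ be a nested graph with $V(F)\subseteq V(S)\setminus\{w\}$, and let $Z$ be a set of proper moves containing $m$. We say that $(F,Z)$ *fits* if
$$M_S(v)=M_F(v)[Z/\checkmark]\qquad(v\in V(F)).$$
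By (2.1), the pair $(S\langle P\rangle,K(P))$ fits. It therefore suffices to prove the following two statements for all fitting pairs $(F,Z)$.

- **(S1)** If $u\ne w$ and $K_u\subseteq Z\subseteq M_S(u)$, then $V(F)\subseteq B_u$.
- **(S2)** There is $u\in V(F)$ with $K_u\subseteq Z\subseteq M_S(u)$.

For (S1), note that $K_u$ consists of all moves of $u$ that leave $B_u$. Hence $Z\setminus K_u\subseteq A\times B_u$. On disjoint copies of $V(F)$ and $B_u$ we can therefore form
$$H=(F-K_u)\,;_{(Z\setminus K_u)\cup\{\checkmark\}}\,S\langle B_u\rangle ,$$
which is nested by Lem. 3.2. The map that sends each copy to its original is a homomorphism $H\to S/K_u$, as three cases show.

- On the copy of $B_u$, this is Lem. 7.2.
- If $v$ does not terminate in $F$, then $M_S(v)=M_F(v)$. This set lacks $m$, since $w\notin V(F)$. So $v$ keeps these moves both in $H$ and in $S/K_u$.
- If $v$ terminates in $F$, then $M_S(v)\supseteq Z\supseteq K_u$. Its moves in $S/K_u$ are thus $(M_F(v)\setminus K_u)\cup(Z\setminus K_u)$, including $\checkmark$. These are the images of its moves in $H$.

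The image $V(F)\cup B_u$ of this homomorphism is closed in $S/K_u$ and avoids $w$. It induces a nested graph by Prop. 3.7. By (7.1) it is contained in $B_u$, which proves (S1).

We prove (S2) by induction on the construction of $F$, for all $Z$ simultaneously.

If $F$ is of the form (N1), with vertex $u$, then $Z=M_S(u)\supseteq K_u$.

If $F=F_1;_KF_2$, then $(F_2,Z)$ fits, and the induction hypothesis provides $u$.

If $F=F_0+Y$, then $(F_0,Z\cup Y)$ fits. By induction there is $u\in V(F_0)$ with $K_u\subseteq Z\cup Y\subseteq M_S(u)$. Statement (S1) for this pair gives $V(F_0)\subseteq B_u$. So all moves in $Y$ lead into $B_u$, and none of them belongs to $K_u$. Hence $K_u\subseteq Z$. □

Consequently $\operatorname{ov}(S)<\infty$ holds exactly if $B_\tau\cup B_{\tau'}=V(S)$ for two transitions $\tau,\tau'$. This already decides expressibility in polynomial time. To minimize the overlap, we also describe the $\tau$-blocks inside $B_\tau$.

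With $u$ and $m$ as in Def. 7.1, write $x\Rightarrow_\tau y$ if there is an action $c$ for which the following equivalence *fails*:
$$(c,y)\in M_S(x)\iff\bigl(m\in M_S(x)\text{ and }(c,y)\in M_S(u)\bigr).$$

**Lemma 7.4.** *A set $P$ with $u\in P\subseteq B_\tau$ is a block if and only if $x\in P$ and $x\Rightarrow_\tau y$ always imply $y\in P$.*

*Proof.* The condition says that the equivalence holds for all $x\in P$, all $y\notin P$, and all $c$. In other words, a vertex of $P$ has the same exits as $u$ if it has the move $m$, and has no exits otherwise. Since $m$ is an exit of $u$, this is equivalent to the uniformity of $P$.

It remains to show that $P$ is a block if it is uniform. Its gates are its vertices with the move $m$, and these are exactly its vertices that terminate in $S\langle B_\tau\rangle$. So $P$ is closed in $S\langle B_\tau\rangle-K(P)$ and induces $S\langle P\rangle$ there. This graph is nested by Lem. 3.2. □

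**Theorem 7.5.** *There is a polynomial-time algorithm that, given a chart with collapse $G$, computes $\mu(G)$. If $\mu(G)$ is finite, the algorithm also returns an expression that attains it, represented with shared subexpressions. Both of the following problems are P-complete under logarithmic-space reductions:*

*(i) Is a given chart expressible by a star expression modulo bisimilarity?*

*(ii) Does the collapse of a given chart lie in the image of $\mathcal C(\cdot)$?*

*Proof.* *The algorithm.* Compute $G$, and test (A1) by Cor. 3.6. By Thm. 5.4 it remains to compute $\operatorname{ov}(S)$ for perpetual graphs $S$ with $|S|\ge2$.

Compute all blocks $B_\tau$. By Lem. 7.3 it suffices to solve the following problem for each pair of transitions $\tau,\tau'$ that are not self-loops, with sources $u,u'$: minimize $|P\cap Q|$ over the covers by blocks with $u\in P\subseteq B_\tau$ and $u'\in Q\subseteq B_{\tau'}$.

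Let $\xi_v\in\{0,1\}$ indicate that $v\in P$, and let $\eta_v\in\{0,1\}$ indicate that $v\notin Q$. By Lem. 7.4 the constraints are
$$
\begin{aligned}
&\xi_u=1, &&\xi_v=0\ \ (v\notin B_\tau), &&\xi_x\le\xi_y\ \ (x\Rightarrow_\tau y),\\
&\eta_{u'}=0, &&\eta_v=1\ \ (v\notin B_{\tau'}), &&\eta_y\le\eta_x\ \ (x\Rightarrow_{\tau'}y),
\end{aligned}
$$
together with the covering condition $\eta_v\le\xi_v$ for all $v$. The objective is $|P\cap Q|=\sum_v(\xi_v-\eta_v)$.

Solve the linear relaxation with variables in $[0,1]$, which is possible in polynomial time [13]. If it is infeasible, discard the pair. Otherwise take an optimal solution. For $\theta\in(0,1]$, round the values that are at least $\theta$ to $1$ and the others to $0$. Every such rounding satisfies the constraints, and the average of the objective over $\theta$ equals the fractional optimum. So one of the at most $2|S|+1$ distinct roundings is an optimal integral solution.

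This yields $\mu(G)$ and, if it is finite, optimal covers. The constructions in Prop. 5.3, Thm. 5.4, and Thm. 4.4 turn these covers into an expression. They use polynomially many applications of (N1)–(N3), by Cor. 3.6. Each application adds at most one entry to each list, and with sharing it creates only polynomially many new expression nodes.

*Hardness.* Deciding whether two states $s,t$ of a finite acyclic labeled transition system are bisimilar is P-hard under logarithmic-space reductions [14], [15]. Regard such a system as a graph without terminating vertices. Add terminating vertices $x,y$ with the transitions
$$x\xrightarrow ay,\qquad y\xrightarrow ax,\qquad x\xrightarrow as,\qquad y\xrightarrow at .$$
Also add a nonterminating start vertex with an $a$-transition to every other vertex. Then $x$ and $y$ are bisimilar exactly if $s$ and $t$ are.

All unnormed components of the collapse are singletons. If $s$ and $t$ are bisimilar, then so are $x$ and $y$, and the normed components of the collapse are singletons too. The collapse is then admissible, and both questions have a positive answer. Otherwise its normed part contains a closed two-cycle of terminating vertices. Then (A1) fails by Lem. 3.2 and Ex. 3.5, and both questions have a negative answer. □

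## 8. Conclusion, and outlook

The non-closure phenomenon of [2] is confined to strongly connected components that cannot reach termination. In such a component, expressibility asks for a cover by two blocks, whereas membership in the image asks for a partition (Thm. 5.4). The two conditions first differ at five vertices, and the difference can force the duplication of all but four vertices (Thm. 6.4). It is nevertheless no obstacle to solving **(E)** in polynomial time (Thm. 7.5).

We have minimized the number of vertices of an interpretation, and not the length or the star height of an expression. We have also not treated the refinements by empty steps that are studied in [2], or provability in Milner's system. It would be interesting to know whether Prop. 3.7 and Prop. 5.3 can be carried out within that system, since this might shorten the completeness proof of [6].
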